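# Connected removable sets in $n$-connected graphs: the order of the loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-connected graph. A set $W\subseteq V(G)$ is *$c$-removable* if $G-W$ is $(n-c)$-connected. Mader conjectured that, for every $m$, each sufficiently large $n$-connected graph has a connected $3$-removable set of $m$ vertices. We prove that no constant can take the place of $3$, and we determine the correct order up to a factor of $\sqrt{\log m}$. For every $n$, each sufficiently large $n$-connected graph has a connected $O(\sqrt{m\log m})$-removable set of $m$ vertices. When $n$ is large, a loss of $\lfloor\sqrt m\rfloor-1$ can be unavoidable.

## 1. Introduction

Let $G$ be an $n$-connected graph, and let $W\subseteq V(G)$. We call $W$ *connected* if it induces a connected subgraph, and *$c$-removable* if $G-W$ is $(n-c)$-connected.

Mader [8] proved that if $G$ is sufficiently large in terms of $n$ and $m$, then $G$ has a $2$-removable set of exactly $m$ vertices. He also showed that this set cannot always be chosen to be connected, and conjectured that one further unit of connectivity is enough (see also [9]).

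**Conjecture 1.1** (Mader). *For all positive integers $n$ and $m$, every sufficiently large $n$-connected graph has a connected $3$-removable set of $m$ vertices.*

This is trivial for $m\le3$, and Mader [7] proved it for $m=4$.

Let $\ell(n,m)$ be the least $c$ such that every sufficiently large $n$-connected graph has a connected $c$-removable set of $m$ vertices. Clearly $\ell(n,m)\le m$, while Conjecture 1.1 asserts that $\ell(n,m)\le3$. Our main result is the following.

**Theorem 1.2.** *Let $n$ and $m$ be positive integers. Then*

1. *$\ell(n,m)\le 6\sqrt{m\lceil\log_2m\rceil}+15$, and*
2. *$\ell(n,m)\ge c$ for every positive integer $c$ such that $m\ge(c+1)^2$ and $n\ge(136c)^c$.*

Thus Conjecture 1.1 fails for every $m\ge25$ and all large $n$, and
$$\max_n\ \ell(n,m)=m^{1/2+o(1)}.$$
We know of no earlier upper bound that is $o(m)$ uniformly in $n$, and of no earlier lower bound that tends to infinity.

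Two related problems should be distinguished from this one. The conjecture of McCuaig and Ota [11] says that $\ell(3,m)\le1$. It was recently proved for cubic graphs by Tao [13], and Theorem 1.2 has no bearing on it. Also, when the minimum degree is at least $\lfloor 3n/2\rfloor+m-1$, Mader [10] showed that an $m$-vertex path can be deleted with no loss at all. We assume nothing about degrees, but we do use his technique of growing a path inside a nested sequence of minimal fragments.

Section 2 collects the facts about connectivity that we need. In Section 3 we construct the graphs that give the lower bound. The upper bound splits into two cases. The main one, where the diameter is large, is handled in Section 4. Section 5 deals with a vertex that has many neighbours of small degree. In Section 6 we show that these cases suffice, and prove Theorem 1.2. We finish with two questions in Section 7.

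## 2. Preliminaries

Graphs are finite and simple. A *cut* is a set of vertices whose deletion leaves a disconnected graph. A graph is *$k$-connected* if it has more than $k$ vertices and no cut of size less than $k$. For $k\le0$, every non-empty graph is $k$-connected.

For $X\subseteq V(H)$, we write $N_H(X)$ for the set of vertices outside $X$ with a neighbour in $X$. We omit the subscript when the graph is clear. We use the well-known inequality
$$|N(X\cap Y)|+|N(X\cup Y)|\le|N(X)|+|N(Y)|.\tag{1}$$

### Fragments and ends

Let $H$ be an $h$-connected graph, where $h\ge1$. For $X\subseteq V(H)$, let $\overline X=V(H)-(X\cup N(X))$. We call $X$ an *$h$-fragment* if $X$ and $\overline X$ are non-empty and $|N(X)|=h$. In this case $\overline X$ is also an $h$-fragment, and $N(\overline X)=N(X)$. An *$h$-end* is an inclusion-minimal $h$-fragment.

The next lemma is a weak form of a standard fact about ends that goes back to Mader (see the survey [3]).

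**Lemma 2.1.** *Let $H$ be an $h$-connected graph in which every $h$-fragment has more than $h$ vertices. If $x$ lies in an $h$-end $F$, then $H-x$ is $h$-connected.*

*Proof.* Suppose not. Then $x\in N(A)$ for some $h$-fragment $A$. If both $F\cap A$ and $\overline F\cap\overline A$ are non-empty, then $|N(F\cup A)|\ge h$, so $F\cap A$ is an $h$-fragment by (1). It misses $x$, contradicting the minimality of $F$.

So one of $F\cap A$ and $\overline F\cap\overline A$ is empty. By symmetry, so is one of $F\cap\overline A$ and $\overline F\cap A$. In each of the four resulting cases, either one of $F,\overline F$ is contained in $N(A)$, or one of $A,\overline A$ is contained in $N(F)$. This gives an $h$-fragment with at most $h$ vertices; a contradiction. ∎

### Sparse subgraphs and sunflowers

We also require the following two results.

**Lemma 2.2** ([6]; see also [12]). *Every $n$-connected graph $G$ has an $n$-connected spanning subgraph with at most $n|V(G)|$ edges.*

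**Lemma 2.3** (Erdős and Rado [1]). *For all $h$ and $q$, every sufficiently large family of $h$-element sets has $q$ members whose pairwise intersections are all equal.*

## 3. The construction

In this section we prove the lower bound.

**Proposition 3.1.** *Let $c\ge1$, $n\ge(136c)^c$ and $m\ge(c+1)^2$. There are arbitrarily large $n$-connected graphs with no connected $(c-1)$-removable set of $m$ vertices.*

The construction plays two kinds of cut against each other. The graph is a ring of cells, each containing some vertices of degree $n$, called pins. A connected set that crosses a cell without using a pin takes $c$ neighbours away from some pin. On the other hand, the pins of many consecutive cells lie in a single small cut.

### Tubes, pins and cells

Fix $c$, $n$ and $m$ as in Proposition 3.1. Let $q\ge m+2$ and $L=c(c+1)$.

For each $t\in\mathbb Z_q$, take a *tube* $D_t$ consisting of disjoint *layers* $D_{t,1},\dots,D_{t,2L}$, each with $n$ vertices. Add all edges between consecutive layers of the same tube. The vertices of $D_{t,j}$ have *position* $tL+j$ modulo $qL$. Thus the second half of $D_{t-1}$ occupies the same positions as the first half of $D_t$.

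For $t\in\mathbb Z_q$ and $1\le i\le c+1$, let
$$V_{t,i}=\bigcup_{(i-1)c<j\le ic}\bigl(D_{t-1,L+j}\cup D_{t,j}\bigr).$$
Partition each layer into $3c$ non-empty *blocks* of size at most $\lceil n/(3c)\rceil$. Then $V_{t,i}$ is a union of $6c^2$ blocks. Any $c$ of these contain at most $n/3+c\le\lfloor n/2\rfloor$ vertices in total.

For each choice of $c$ blocks of $V_{t,i}$, extend their union to a subset of $V_{t,i}$ with exactly $\lfloor n/2\rfloor$ vertices in $D_{t-1}$ and exactly $\lceil n/2\rceil$ vertices in $D_t$. Add $c+1$ new vertices, called *pins*, each having this subset as its neighbourhood. For a fixed $t$, the number of pins added is
$$(c+1)^2\binom{6c^2}{c}\le4^c(17c)^c\le\frac n2 .$$
Add further copies of one of them until the set $K_t$ of these pins has size exactly $\lceil n/2\rceil$. Let $G$ be the resulting graph. Every pin has degree $n$, and
$$N(D_t)=K_t\cup K_{t+1},\qquad|N(D_t)|\le n+1.$$

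A *cell of index $t$* consists of a set $V_{t,i}$ together with the pins attached to it. The cells are cyclically ordered by position, and each occupies $c$ consecutive positions. An edge between two different cells joins tube vertices in consecutive positions.

**Lemma 3.2.** *The graph $G$ is $n$-connected.*

*Proof.* Let $T\subseteq V(G)$ with $|T|<n$. No layer is contained in $T$, so each $D_t-T$ is non-empty and connected. Every pin has a neighbour outside $T$.

Say that $t$ is *broken* if no pin in $K_t-T$ has neighbours in both $D_{t-1}-T$ and $D_t-T$. We claim that, in this case, $T$ has at least $n/2$ vertices in the cells of index $t$. This is clear if $K_t\subseteq T$. Otherwise, some pin in $K_t$ has all its neighbours in one of the two tubes in $T$, so $T$ has at least $\lfloor n/2\rfloor$ vertices in the cell of this pin. Take a pin in another cell of index $t$. Either it or one of its neighbours lies in $T$, and the claim follows.

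Hence at most one $t$ is broken. As the tubes form a ring, $G-T$ is connected. ∎

*Proof of Proposition 3.1.* Since $q$ can be arbitrarily large, it suffices to consider $G$. Suppose that $W$ is a connected set of $m$ vertices such that $G-W$ is $(n-c+1)$-connected. Then $G-W$ has minimum degree greater than $n-c$. So every pin with at least $c$ neighbours in $W$ belongs to $W$.

**3.1.1.** *For each $t$, we have $|W\cap(K_t\cup K_{t+1})|\le c$.*

*Subproof.* Suppose this fails for $t$. Then $|N(D_t)-W|\le n-c$. As $q\ge m+2$, some other tube is disjoint from $W$. Since $N(D_t)-W$ is not a cut of $G-W$, we deduce that $D_t\subseteq W$.

Each pin in $K_{t+1}$ now has at least $\lfloor n/2\rfloor\ge c$ neighbours in $W$, so $K_{t+1}\subseteq W$. Therefore the statement fails for $t+1$ as well. By induction, $W$ contains every tube; a contradiction. ∎

**3.1.2.** *For all $t$ and $i$, we have $|W\cap V_{t,i}|\le c-1$.*

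*Subproof.* Any $c$ vertices of $V_{t,i}$ lie in the union of some $c$ blocks, so they have $c+1$ common neighbours in $K_t$. If the $c$ vertices are in $W$, then so are these pins, contradicting 3.1.1. ∎

The set $W$ is connected and misses some cell, so the cells that it meets form a proper interval of the cyclic order. Consider a cell of this interval other than the first or last. If $W$ has no pin in this cell, then $W$ has a vertex in each of its $c$ positions, contradicting 3.1.2. So $W$ has a pin in each such cell.

Any $c+2$ consecutive cells have their indices in $\{t,t+1\}$ for some $t$. By 3.1.1, the interval therefore has at most $c$ cells other than the first and last. So $W$ meets at most $c+2$ cells. By 3.1.1 and 3.1.2,
$$|W|\le(c+2)(c-1)+c<(c+1)^2\le m;$$
a contradiction. ∎

## 4. When the diameter is large

We now turn to the upper bound. The aim of this section is the following.

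**Proposition 4.1.** *Let $m\ge2$, and let $G$ be an $n$-connected graph of diameter at least $m$. Then $G$ has a connected $c$-removable set of $m$ vertices for some $c\le6\sqrt{m\lceil\log_2m\rceil}+15$.*

We first give up $r$ units of connectivity, for a suitable $r$. We then show that, for one further unit, we can delete a path that starts at a prescribed vertex and either has $r$ vertices or comes close to a vertex already deleted. We have no control over where this path goes, so the deleted set need not be connected. We join its components by a binary search.

Throughout this section, $G$ is an $n$-connected graph, and all distances are measured in $G$. A *ball* is the set of vertices at distance at most three from some vertex. Our first lemma shows that deleting a set that is thinly spread creates no small fragments.

**Lemma 4.2.** *Let $h\ge1$, and let $W\subseteq V(G)$ be such that $H=G-W$ is $h$-connected. Suppose that every ball contains fewer than $n-h$ vertices of $W$. Then every vertex of $G$ has more than $h$ neighbours in $H$, and every $h$-fragment of $H$ has more than $h$ vertices.*

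*Proof.* The first assertion holds because $G$ has minimum degree at least $n$.

Suppose that $F$ is an $h$-fragment of $H$ with $|F|\le h$. The set $F\cup N_H(F)$ has at most $2h$ vertices, and it contains more than $h$ neighbours of each vertex of $F$. So any two vertices of $F$ have a common neighbour. It follows that $N_G(F)$ lies in a ball. But $N_G(F)$ is a cut of $G$, so it has at least $n$ vertices. At least $n-h$ of these are in $W$; a contradiction. ∎

Fix a positive integer $r$. For $p\ge0$, we say that $W\subseteq V(G)$ is *$p$-light* if

- (a) every ball contains at most $r+p$ vertices of $W$, and
- (b) $G-W$ is $(n-r-p)$-connected.

The empty set is $0$-light. We only use values of $p$ with $r+p<n$. In this range, a $p$-light set is $(p+1)$-light, and remains $(p+1)$-light when any one vertex is added to it.

The path in the next lemma is grown by the method of Mader [10]. Lemma 4.2 takes the place of his minimum degree condition.

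**Lemma 4.3.** *Let $W$ be $p$-light, where $r+p+2\le n$. Let $x$ be a vertex at distance at least seven from every vertex of $W$. Then $G-W$ has a path $P$ starting at $x$ such that $W\cup V(P)$ is $(p+1)$-light, and either*

1. *$P$ has $r$ vertices, or*
2. *the last vertex of $P$ is at distance exactly seven from $W$.*

*Proof.* Let $h=n-r-p-1$, so $h\ge1$. We construct a path $x_1,x_2,\dots$ with $x_1=x$, and stop as soon as one of the two outcomes holds. At every stage, the path therefore has at most $r$ vertices, each at distance at least seven from $W$.

Write $W_i=W\cup\{x_1,\dots,x_i\}$ and $H_i=G-W_i$. No ball meets both $W$ and the path. So every ball contains at most $r+p<n-h$ vertices of $W_i$, and Lemma 4.2 applies to $H_i$ whenever $H_i$ is $h$-connected. It now suffices to prove the following.

**4.3.1.** *The path can be chosen so that, for each $i\ge1$, the graph $H_i$ is $h$-connected, and either $H_i$ is $(h+1)$-connected or some $h$-end of $H_i$ contains a neighbour of $x_i$.*

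*Subproof.* The graph $H_0=G-W$ is $(h+1)$-connected. Suppose that $x_1,\dots,x_i$ have been chosen, where $i\ge0$, and that we have not stopped.

First, suppose that $H_i$ is $(h+1)$-connected. If $i=0$, take $x_1=x$. Otherwise, let $x_{i+1}$ be any neighbour of $x_i$ in $H_i$, which exists by Lemma 4.2. Then $H_{i+1}$ is $h$-connected. By Lemma 4.2, it has at least $h+2$ vertices, so either it is $(h+1)$-connected or it has an $h$-end. Any $h$-end of $H_{i+1}$ contains a neighbour of $x_{i+1}$, since $H_i$ has no cut of size $h$.

Now suppose that $H_i$ is not $(h+1)$-connected. Then some $h$-end $F$ of $H_i$ contains a neighbour of $x_i$, and we let $x_{i+1}$ be such a neighbour. By Lemmas 4.2 and 2.1, the graph $H_{i+1}$ is $h$-connected. As $|F|>h\ge1$, the set $F-\{x_{i+1}\}$ is an $h$-fragment of $H_{i+1}$. So it contains an $h$-end $F'$ of $H_{i+1}$. If $F'$ contained no neighbour of $x_{i+1}$, then it would be an $h$-fragment of $H_i$ properly contained in $F$. Hence $F'$ contains such a neighbour. ∎

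This completes the proof of the lemma. ∎

Call a set $W$ *solid* if every component of $G[W]$ has at least $r$ vertices. In particular, the empty set is solid.

**Lemma 4.4.** *Let $W$ be a solid $p$-light set, where $r+p+7<n$, and let $x\in V(G)$. Then $W\cup\{x\}$ is contained in a solid $(p+7)$-light set.*

*Proof.* If $x$ is at distance at most six from $W$, add the vertices of a shortest path from $x$ to $W$. This adds at most six vertices and creates no new component.

Otherwise, add the path $P$ given by Lemma 4.3. If $P$ has $r$ vertices, then we are done. If not, also add the six internal vertices of a shortest path from the last vertex of $P$ to $W$. This joins $P$ to a component of $G[W]$. ∎

We refer to an application of Lemma 4.4 as *capturing* $x$.

*Proof of Proposition 4.1.* Let
$$\lambda=\lceil\log_2m\rceil,\qquad r=\bigl\lceil\sqrt{7\lambda m}\,\bigr\rceil,\qquad T=2+\lambda\lfloor m/r\rfloor,\qquad c=r+7T.$$
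Then
$$c\le2\sqrt{7\lambda m}+15\le6\sqrt{\lambda m}+15.$$
Let $v_0,v_1,\dots,v_m$ be a shortest path between two vertices at distance $m$. If $n\le c$, then $\{v_1,\dots,v_m\}$ has the required properties. So assume that $n>c$.

Starting from the empty set, we may now capture up to $T$ vertices in turn. The current set $W$ will always be solid and $7T$-light. Begin by capturing $v_0$ and $v_m$. At each stage, let $C$ be the vertex set of the component of $G[W]$ that contains $v_0$. Note that $|C|\ge r$.

**4.1.1.** *If $|C|<m$, then at most $\lambda$ further captures increase $|C|$ by at least $r$.*

*Subproof.* A connected set containing $v_0$ and $v_m$ has more than $m$ vertices, so $v_m\notin C$. We maintain indices $i<j$ with $v_i\in C$ and $v_j\in W-C$, starting with $i=0$ and $j=m$. The vertices $v_i$ and $v_j$ are non-adjacent, so $j-i\ge2$.

Capture $v_k$, where $k=\lfloor(i+j)/2\rfloor$. If $v_j$ is now in $C$, then $C$ has absorbed the former component of $v_j$. That component had at least $r$ vertices, so we are done. Otherwise, replace $i$ by $k$ if $v_k\in C$, and replace $j$ by $k$ if $v_k\notin C$.

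After $s$ such replacements, $j-i\le\lceil m/2^s\rceil$. Since $j-i\ge2$, fewer than $\lambda$ replacements occur. ∎

After at most $\lfloor m/r\rfloor$ applications of 4.1.1, we have $|C|\ge m$, and we have made at most $T$ captures. Let $W'$ be a connected subset of $C$ with exactly $m$ vertices.

By (b), the graph $G-W$ is $(n-c)$-connected. By (a), each vertex of $W-W'$ has at least $n-c$ neighbours in $G-W$. Hence $G-W'$ is $(n-c)$-connected. ∎

## 5. When a vertex has many neighbours of small degree

In this case we can delete a star. To find its leaves, we need Mader's theorem [8] in a form that allows the deleted set to be chosen from prescribed vertices of bounded degree. We claim no originality for this form, but give a proof so that the paper is self-contained.

**Lemma 5.1.** *For all positive integers $n$, $m$ and $d$, there is an integer $f(n,m,d)$ with the following property. If $G$ is $n$-connected, and $U$ is a set of at least $f(n,m,d)$ vertices of degree at most $d$, then $U$ contains a $2$-removable set of $m$ vertices.*

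*Proof.* We may assume that $n\ge3$. We repeatedly pass to subsequences below. In each case, the length of the subsequence tends to infinity with $|U|$ when $n$, $m$ and $d$ are fixed, independently of $G$. We call such sequences *long*.

Let $Y$ be a largest $1$-removable subset of $U$ with $|Y|\le m$. We may assume that $|Y|<m$. Let $H=G-Y$. By the choice of $Y$, each $u\in U-Y$ lies in a cut $T_u$ of $H$ of size $n-1$. As $G$ is $n$-connected, every component of $H-T_u$ meets $N_G(Y)$. Moreover, $|N_G(Y)|<md$. So there are vertices $x,y\in N_G(Y)$ that are separated by $T_u$ for a long sequence of vertices $u$.

By Menger's Theorem, $H$ has $n-1$ internally disjoint $(x,y)$-paths. Fix such paths. Any set of $n-1$ vertices that separates $x$ from $y$ in $H$ has exactly one vertex on each. One of the paths, $P$ say, contains a long sequence $u_1,u_2,\dots$ of our vertices, listed in order from $x$.

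Let $X_i$ be the union, over $j\le i$, of the vertex set of the component of $H-T_{u_j}$ containing $x$. Let $S_i=N_H(X_i)$. By (1) and induction, $|S_i|=n-1$, and $S_i$ separates $x$ from $y$ in $H$. Each of the fixed paths therefore meets $X_i$ in an initial segment, which is followed by its unique vertex in $S_i$. For $P$, this vertex is $u_i$.

By Lemma 2.3, we may pass to a long subsequence such that, for some set $A$, we have $S_i\cap S_j=A$ whenever $i\ne j$. Let $B_i=S_i-A$. The sets $B_i$ are pairwise disjoint, with $u_i\in B_i\subseteq X_{i+1}$. Call a fixed path a *rail* if it avoids $A$. Then $P$ is a rail, and $B_i$ consists of one vertex from each rail.

For an interval of indices $I=\{i,\dots,j\}$, let
$$R_I=(X_{j+1}-X_i)\cup B_{j+1},$$
and write $R_i$ for $R_{\{i\}}$. The following facts are immediate from the definitions.

- The set $R_I$ avoids $A$, and equals $R_i\cup\dots\cup R_j$.
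- The sets $R_s$ and $R_t$ are disjoint when $|s-t|\ge2$.
- Each rail meets $R_I$ in its subpath from $B_i$ to $B_{j+1}$.
- In $H$, every neighbour of a vertex of $R_I-(B_i\cup B_{j+1})$ lies in $R_I\cup A$.

Fewer than $2md$ of the sets $R_i$ meet $N_G(Y)$. By passing to a long run of consecutive indices, we may assume that none does. The last fact above then holds in $G$.

Let $C_I$ be the vertex set of the component of $G[R_I]$ that meets $P$, and write $C_i$ for $C_{\{i\}}$. The *type* of $I$ is the set consisting of the rails that meet $C_I$ and the vertices of $A$ with a neighbour in $C_I$.

**5.1.1.** *We may assume that there are $M=m(4n+1)$ sets $R_i$, and that all intervals have the same type.*

*Subproof.* A type has between $1$ and $n-1$ members, and the type of an interval contains the type of each of its subintervals. Start with an interval of length $M^{n-1}$, and split it into $M$ equal subintervals. If one of these has a smaller type, repeat the process inside it. This happens at most $n-2$ times.

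We arrive at an interval whose $M$ equal parts all have the same type as the whole. Every union of consecutive parts then has this type too. Now keep only the $M+1$ sets $X_i$ that bound these parts. ∎

Let the common type consist of $w$ rails and a set $A'\subseteq A$. For $I=\{i,\dots,j\}$ with $i<j$, let $O_I=C_I-(B_i\cup B_{j+1})$. Then
$$N_G(O_I)\subseteq A'\cup(C_i\cap B_i)\cup(C_j\cap B_{j+1}).\tag{2}$$
We have $u_{i+1}\in O_I$ and $x\notin O_I\cup N_G(O_I)$. So $N_G(O_I)$ is a cut, and
$$|A'|+2w\ge n.\tag{3}$$

Choose $m$ intervals of length $4n$ with at least one unused index between any two, so the corresponding sets $R_J$ are pairwise disjoint. For each chosen interval $J=\{a,\dots,a+4n-1\}$, let $z_J=u_{a+2n}$. Let $Z$ be the set of these $m$ vertices. We show that $Z$ is $2$-removable.

Suppose that $S$ is a cut of $G-Z$ with $|S|\le n-3$. Let $Z'$ be a minimal subset of $Z$ such that $G'=G-S-Z'$ is disconnected. Then $|Z'|\ge3$, and each vertex of $Z'$ has a neighbour in every component of $G'$.

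**5.1.2.** *If $z_J\in Z'$, then $A'\subseteq S$ and $|S\cap R_J|\ge w-1$.*

*Subproof.* The set $S\cup\{z_J\}$ meets fewer than $2n$ of the sets $R_s$. So there is an index $i$ in the first half of $J$, and an index $j$ in the second half, such that $R_i$ and $R_j$ avoid $S\cup Z$. Let $I=\{i,\dots,j\}$, and note that $z_J\in O_I$.

Suppose that $C_i$ and $C_j$ lie in the same component of $G'$. This component also contains $A'-S$. Let $D$ be the vertex set of another component. Then $D$ contains a neighbour of $z_J$, and $D$ avoids the right-hand side of (2). So $D\subseteq O_I$. As $z_J$ is the only vertex of $Z$ in $R_J\cup A$, it follows that $N_G(D)\subseteq S\cup\{z_J\}$. This gives a cut of $G$ of size at most $n-2$; a contradiction.

So $C_i$ and $C_j$ lie in different components of $G'$. Each vertex of $A'$ has a neighbour in both sets, and hence lies in $S$. Each of the $w$ rails joins $C_i$ to $C_j$ within $R_J$. These subpaths are disjoint and only one contains $z_J$, so the other $w-1$ meet $S$. ∎

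Applying 5.1.2 to two vertices of $Z'$, and using (3), we obtain
$$|S|\ge|A'|+2(w-1)\ge n-2;$$
a contradiction. ∎

## 6. Proof of the theorem

It remains to show that every large sparse graph falls into one of the two cases considered.

**Lemma 6.1.** *Let $n$ and $m$ be positive integers, and let $g$ be a function from the positive integers to the positive integers. Let $G$ be a connected graph with at most $n|V(G)|$ edges. If $|V(G)|$ is sufficiently large in terms of $n$, $m$ and $g$, then either*

1. *$G$ has diameter at least $m$, or*
2. *for some $d$, there is a vertex with at least $g(d)$ neighbours of degree at most $d$.*

*Proof.* Suppose that the second outcome does not hold. Call a vertex $u$ *$(\rho,d)$-quiet* if every vertex at distance at most $\rho$ from $u$ has degree at most $d$.

**6.1.1.** *For every integer $\rho\ge0$ and every $\varepsilon>0$, there is an integer $d$, depending only on $\rho$, $\varepsilon$, $n$ and $g$, such that all but at most $\varepsilon|V(G)|$ vertices are $(\rho,d)$-quiet.*

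*Subproof.* At most $2n|V(G)|/d$ vertices have degree greater than $d$. This proves the case $\rho=0$.

Suppose that $d$ works for $\rho$ and $\varepsilon/2$, and let $d'\ge d$. Let $u$ be a vertex that is $(\rho,d)$-quiet but not $(\rho+1,d')$-quiet. Then there is a path of length $\rho+1$ from some vertex $v$ of degree greater than $d'$ to $u$, on which every vertex other than $v$ has degree at most $d$.

For a given $v$, there are fewer than $g(d)d^\rho$ such paths. So the number of such vertices $u$ is at most $2n\,g(d)\,d^\rho\,|V(G)|/d'$. This is at most $\varepsilon|V(G)|/2$ when $d'$ is large enough, and the claim follows by induction. ∎

Apply 6.1.1 with $\rho=m$ and $\varepsilon=1/2$. We find a vertex that has at most $(d+1)^m$ vertices within distance $m$. If $|V(G)|>(d+1)^m$, then $G$ has diameter greater than $m$. ∎

*Proof of Theorem 1.2.* The lower bound is Proposition 3.1.

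For the upper bound, we may assume that $m\ge2$. Let $G$ be a sufficiently large $n$-connected graph. A set that is connected and $c$-removable in an $n$-connected spanning subgraph has the same properties in $G$. So, by Lemma 2.2, we may assume that $G$ has at most $n|V(G)|$ edges.

Apply Lemma 6.1 with $g(d)=f(n,m-1,d)$, where $f$ is given by Lemma 5.1. If $G$ has diameter at least $m$, then the result follows from Proposition 4.1. Otherwise, by Lemma 5.1, some vertex $v$ has a $2$-removable set $Z$ of $m-1$ neighbours. Then $Z\cup\{v\}$ is a connected $3$-removable set of $m$ vertices. ∎

## 7. Epilogue

### The logarithmic factor

The logarithm in Theorem 1.2 comes only from the binary search in 4.1.1. We do not know whether it is needed.

**Question 7.1.** *Is $\ell(n,m)=O(\sqrt m)$, uniformly in $n$?*

### When $m$ is large compared with $n$

The lower bound can also be read as a function of $n$. Fix $\varepsilon>0$, and let $c=\lfloor(1-\varepsilon)\ln n/\ln\ln n\rfloor$. For large $n$, we have $(136c)^c\le n$ and $(c+1)^2\le(\ln n)^2$. Theorem 1.2 therefore has the following consequence.

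**Corollary 7.2.** *As $n\to\infty$, uniformly for $m\ge(\ln n)^2$,*
$$\ell(n,m)\ge(1-o(1))\frac{\ln n}{\ln\ln n}.$$

In the other direction, Theorem 1.2 gives $\ell(n,m)=o(n)$ whenever $m=o(n^2/\log n)$. For larger $m$, the problem resembles that of Lovász [4] on deleting a path while keeping high connectivity; see [2] for the version in which only the edges of the path are deleted.

**Question 7.3.** *Is $\ell(n,m)=O(\log n/\log\log n)$, uniformly in $m$?*
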